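\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\w}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\qed}{\hfill \mbox{\rule{.07in}{.1in}}}

\title{Slopes of the Permutation and Factor Complexity of Infinite Words}
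\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The factor complexity $\rho(n)$ of an infinite word counts its blocks of length $n$, and the permutation complexity $\tau(n)$ counts the ways in which $n$ consecutive shifts can be ordered. For the Thue-Morse word both functions are piecewise affine. This paper shows that such a shape is forced by slow growth alone. For every aperiodic word, $\rho$ has $O(K\log K)$ affine pieces between $N$ and $2N$, where $K=\rho(8N)/N$. For every binary or uniformly recurrent word with $\tau(n)=O(n)$, the function $\tau$ has a bounded number of pieces, apart from jumps of geometrically decreasing sizes. It follows that a finite limit of $\rho(n)/n$, or of $\tau(n)/n$ for these words, is always an integer. For $\rho$, Heinis had excluded limits between $1$ and $2$.

\vspace{2.0ex}
\noindent\textbf{Keywords:} infinite permutation, permutation complexity, factor complexity, linear complexity
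\end{abstract}

\section{Introduction}

Infinite permutations were introduced by Fon-Der-Flaass and Frid \cite{FlaFrid}. Makarov \cite{Makar06} attached one to every aperiodic word $\w$, by ordering the shifts of $\w$ lexicographically. Its complexity $\tau_\w$ has since been studied one family at a time. It is known for Sturmian words \cite{Makar09}, for some of their morphic images \cite{BorRam}, and for the fixed points of some uniform morphisms \cite{Val}. For $k$-automatic words it is $k$-regular \cite{CRS}. For the Thue-Morse word $T$, Widmer \cite{Widmer} proved that
$$\tau_T(n)=2(2^{a+1}+b-2)\qquad\text{for } n=2^a+b\geq 6,\quad 0<b\leq 2^a .$$
So $\tau_T$ has slope $2$, except for one large jump at each power of $2$. The factor complexity of $T$ is piecewise affine too, with slopes $2$ and $4$ \cite{Brlek89,LucaVarr89}.

Behind such computations lies the problem of deciding which functions can be complexity functions; see \cite{CasNic} for a survey. Many regular functions of superlinear growth are asymptotic to a factor complexity \cite{Cas02}. Linear growth is more rigid. Cassaigne \cite{Cas96} proved that $\rho_\w(n)=O(n)$ forces the differences $\rho_\w(n)-\rho_\w(n-1)$ to be bounded. Heinis \cite{Heinis} proved that $\rho_\w(n)/n$ cannot converge to a number strictly between $1$ and $2$. Whether a finite limit must always be an integer has, to our knowledge, remained open. Cassaigne's theorem does not decide this, since bounded differences can have any average. For permutation complexity the differences are not even bounded, as $\tau_T$ shows.

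It will be shown that the Thue-Morse formulas have the only shape available. For every aperiodic word, the difference $\rho_\w(n)-\rho_\w(n-1)$ changes its value at most
$$60K\log_2K\ \text{ times for } N<n\leq 2N,\qquad\text{where } K=\rho_\w(8N)/N .$$
No morphism, recurrence or growth condition is assumed. A linear permutation complexity of a binary or uniformly recurrent word obeys a law of the same kind, with additional upward jumps whose sizes decrease geometrically. In both cases we conclude that
$$\text{if } \frac{\rho_\w(n)}{n}\ \text{ or }\ \frac{\tau_\w(n)}{n}\ \text{ has a finite limit, then that limit is an integer.}$$
For $\rho_\w$ we also give a quantitative form that is optimal up to a logarithm, and an obstruction for all exponents between $1$ and $2$. For example, no word has factor complexity $\lfloor n^{3/2}\rfloor$.

The proofs sort the shifts of $\w$ and follow pairs of neighbouring shifts to the left. In text indexing this is the theory of irreducible lcp values. Proposition \ref{FewChains} adapts an estimate of Kempa and Kociumaka \cite{KK} for finite texts. It uses their charging argument, which descends from \cite{KMP}, and we prove the version we need. The jumps of $\tau_\w$ come from the complementary pairs of type 1 of \cite{Widmer}, and controlling them takes a separate argument.

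Notation is fixed in the rest of this section, and Section \ref{SecGeneral} collects some facts about arbitrary words. Chains of neighbouring shifts are counted in Section \ref{SecChains}, and the pairs of type 1 in a chain are studied in Section \ref{SecTypeOne}. The main theorems are proved in Section \ref{SecMain}. Section \ref{SecExamples} gives examples showing how far they are sharp.

\subsection{Words}

Let $\w=\w_0\w_1\w_2\cdots$ be a word over a finite ordered alphabet. We write $\w[i]=\w_i\w_{i+1}\cdots$ for a \textit{shift} and $\w[i,j]=\w_i\cdots\w_j$ for a \textit{factor}. The number of factors of length $n$ is $\rho(n)=\rho_\w(n)$. If $\w$ is eventually periodic then $\rho$ is bounded. Otherwise $\w$ is \textit{aperiodic}, its shifts are distinct, and $\rho(n)\geq n+1$ \cite{Lothaire}. From now on $\w$ is aperiodic. It is \textit{uniformly recurrent} if each factor occurs in all sufficiently long factors.

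A finite word $x=x_0\cdots x_{m-1}$ has \textit{period} $p\geq1$ if $x_h=x_{h+p}$ whenever both are defined. Its least period is $\per(x)$. Two occurrences of $x$ start at least $\per(x)$ apart. The theorem of Fine and Wilf \cite{Lothaire} says that a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. We write $s^\infty$ for $sss\cdots$.

To be able to extend factors to the left, put $\w_i=\#$ for $i<0$, where $\#$ is a new letter. Factors of this two-sided word are called \textit{padded factors}. There are $\rho(n)+n\leq2\rho(n)$ of them of length $n$.

\subsection{Permutations on words}

The infinite permutation $\pi=\pi_\w$ is the order on $\N$ in which $\pi(i)<\pi(j)$ means that $\w[i]<\w[j]$ lexicographically. Its restriction to $i,\ldots,i+n$ is the \textit{subpermutation} $\pi[i,i+n]$, of length $n+1$. The number of subpermutations of length $n$ is $\tau(n)=\tau_\w(n)$.

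It is convenient to record the letters together with the order. Put
$$\Pi_n(i)=\bigl(\w[i,i+n-1],\ \pi[i,i+n]\bigr),$$
and let $\sigma(n)$ be the number of values taken by $\Pi_n$. Note that $\Pi_{n+1}(i)$ determines both $\Pi_n(i)$ and $\Pi_n(i+1)$.

\begin{example}
In the Thue-Morse word, $\pi_T[5,9]=[2\,3\,5\,4\,1]$ and $\pi_T[23,27]=[1\,3\,5\,4\,2]$, and both lie over the factor $0011$. They differ only in the order of their first and last entries. Two subpermutations related in this way are called a \textit{complementary pair of type 1} in \cite{Widmer}. Here $\Pi_3(5)=\Pi_3(23)$ and $\Pi_4(5)\neq\Pi_4(23)$.
\end{example}

\section{Some General Results}
\label{SecGeneral}

The first two lemmas will be used to show that a factor without a short period has few extensions.

\begin{lemma}
\label{Spacing}
Let $t>0$, and let $\mathcal V$ be a set of padded factors of length $m$. Suppose that any two occurrences of members of $\mathcal V$ start more than $t$ apart. Then $\abs{\mathcal V}\leq 2\rho(m+\lfloor t\rfloor)/t$.
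\end{lemma}
\begin{proof}
Fix one occurrence of each member. It lies in $\lfloor t\rfloor+1$ windows of length $m+\lfloor t\rfloor$, at different offsets. A padded factor of this length contains at most one occurrence of a member of $\mathcal V$. So all these windows are different words, and $\abs{\mathcal V}(\lfloor t\rfloor+1)\leq 2\rho(m+\lfloor t\rfloor)$.
\qed
\end{proof}

\begin{lemma}
\label{Extension}
Suppose that $\abs{x}\geq 2t$ and $\per(x)\leq t$. There is at most one letter $a$ with $\per(ax)\leq t$, and for that letter $\per(ax)=\per(x)$.
\end{lemma}
\begin{proof}
Let $p=\per(x)$ and $p'=\per(ax)\leq t$. The word $x$ has both periods, so $p$ divides $p'$ by Fine and Wilf. Hence $a=x_{p'-1}=x_{p-1}$, and $ax$ has period $p$.
\qed
\end{proof}

The next lemma describes the information that a subpermutation adds to a factor.

\begin{lemma}
\label{Intervals}
Let $n\geq1$, $u=\w[i,i+n-1]$ and $y=\w[i+n]$. Let $s_q$ be the suffix of $u$ of length $q$.
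\begin{itemize}
\item[(a)] For $0\leq g<h\leq n$, the order of $\w[i+g]$ and $\w[i+h]$ is determined by $u$ and the order of $y$ and $s_{h-g}^\infty$.
\item[(b)] The shifts with a given value of $\Pi_n$ form an interval among all shifts of $\w$.
\item[(c)] On the shifts with a given prefix of length $2n$, $\Pi_n$ takes at most two values. Hence $\rho(n)\leq\sigma(n)\leq 2\rho(2n)$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{(a)} Either the two shifts differ within their first $n-h$ letters, and $u$ decides, or they are ordered as $s_{h-g}y$ and $y$ are. If $sy<y$, then the words $s^ky$ decrease to $s^\infty$, so $s^\infty<y$. In the same way $sy>y$ implies $s^\infty>y$.

\textbf{(b)} Taking $h=n$ above shows that $\Pi_n(i)$ determines the order of $y$ and each $s_q^\infty$. With (a), $\Pi_n(i)$ is therefore equivalent to $u$ together with the position of $y$ among $s_1^\infty,\ldots,s_n^\infty$.

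\textbf{(c)} Let $uv$ be the prefix, with $\abs v=n$. It decides the order of $y$ and $s_q^\infty$ unless $s_q^\infty$ begins with $v$. Suppose that this happens for $q<q'$. Then $s_qv$ has period $q$. It also has period $q'$, being a suffix of $s_{q'}v$, and its length is at least $q+q'$. So $v$ has period $\gcd(q,q')$. As $s_q$ and $s_{q'}$ are prefixes of $v$, we get $s_q^\infty=s_{q'}^\infty$. Thus at most one comparison is left undecided.
\qed
\end{proof}

Since $\tau(n+1)\leq\sigma(n)$, linear factor complexity implies linear permutation complexity. The next lemma allows us to replace $\tau$ by $\sigma$.

\begin{lemma}
\label{Readable}
If $\w$ is binary or uniformly recurrent, then there is an aperiodic word $\w'$ with $\pi_{\w'}=\pi_\w$ and $\tau_\w(n+1)=\sigma_{\w'}(n)$ for all large $n$.
\end{lemma}
\begin{proof}
For a binary word, $\w_i=0$ exactly when $\pi(i)<\pi(i+1)$ \cite{Makar06}, so we take $\w'=\w$.

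Otherwise choose, among the uniformly recurrent aperiodic words that generate $\pi$, a word $\w'$ with the fewest letters. We claim that for any two consecutive letters $a<b$ of $\w'$ there are positions $i,j$ with
\begin{equation}
\label{Cross}
\w'_i=a,\qquad \w'_j=b,\qquad \pi(i+1)>\pi(j+1).
\end{equation}
Suppose not, and obtain $\w''$ by identifying $a$ with $b$. If $\w''_i<\w''_j$ then $\pi(i)<\pi(j)$. If $\w''_i=\w''_j$ then $\pi$ orders $i+1,j+1$ as it orders $i,j$. So any two different shifts of $\w''$ are ordered according to $\pi$. If $\w''[i]=\w''[i+t]$ for some $t\geq1$, then the shifts $\w'[i+kt]$, $k\geq0$, form a monotone sequence. Its limit is a periodic word whose factors all occur in $\w'$, which is impossible for a uniformly recurrent aperiodic word. So $\w''$ is aperiodic and generates $\pi$ with fewer letters, a contradiction.

Finitely many factors witness (\ref{Cross}). So for large $n$, each block of $n$ consecutive positions contains such $i,j$ for all consecutive $a<b$. List the positions $k$ of the block in increasing order of $\pi(k)$. The letters $\w'_k$ are non-decreasing along the list. The value $\pi(k+1)$ increases while the letter stays the same, and by (\ref{Cross}) it drops whenever the letter changes. All letters occur, so the drops determine the letters. Thus a subpermutation of length $n+1$ determines the factor of length $n$ under it.
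\qed
\end{proof}

\section{Chains of Neighbouring Shifts}
\label{SecChains}

In this section the first differences of $\rho$ and $\sigma$ between $N$ and $2N$ are written as sums over a small number of chains. Fix $N\geq1$ and put
$$K=\rho(8N)/N>8.$$
Choose $P$ so large that every value of $\Pi_{2N}$ is taken at some position in $\{0,\ldots,P\}$. Sort the shifts $\w[0],\ldots,\w[P]$.

\begin{definition}
A \textit{pair} is an ordered couple $(i,j)$ such that $\w[j]$ directly follows $\w[i]$ in the sorted list. Let $L(i,j)$ be the length of the longest common prefix of $\w[i]$ and $\w[j]$. Let $\kappa(i,j)$ be the least $n$ with $\Pi_n(i)\neq\Pi_n(j)$.
\end{definition}

Clearly $1\leq\kappa\leq L+1$. The shifts with a given prefix form an interval of the list, and so do the shifts with a given value of $\Pi_n$. Counting the boundaries between these intervals gives, for $1\leq n\leq 2N$,
\begin{equation}
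\label{Differences}
\rho(n)-\rho(n-1)=\#\{\text{pairs with } L+1=n\},\qquad
\sigma(n)-\sigma(n-1)=\#\{\text{pairs with }\kappa=n\}.
\end{equation}

\begin{definition}
If $(i,j)$ and $(i-1,j-1)$ are both pairs and $\w_{i-1}=\w_{j-1}$, then $(i-1,j-1)$ is the \textit{successor} of $(i,j)$. A \textit{chain} is a maximal sequence of pairs in which each pair after the first is the successor of the one before.
\end{definition}

Every pair lies in exactly one chain.

\begin{lemma}
\label{Steps}
From a pair to its successor, $L$ increases by $1$ and $\kappa$ increases by $0$ or $1$. For all chains but at most one, the last pair $(i,j)$ has $\w_{i-1}\neq\w_{j-1}$.
\end{lemma}
\begin{proof}
The statement about $L$ is clear. As $\Pi_{n+1}(i-1)$ determines $\Pi_n(i)$, $\kappa$ increases by at most $1$. To see that it does not decrease, we check that $\w_{i-1}$ and $\Pi_n(i)$ determine $\Pi_n(i-1)$. The only comparisons in question are those of $\w[i-1]$ with $\w[i-1+k]$, for $1\leq k\leq n$. The first letters of these shifts are known. If they agree, the order is that of $\w[i]$ and $\w[i+k]$, which is known.

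Now let $(i,j)$ be a last pair with $\w_{i-1}=\w_{j-1}$. Then $i,j\geq1$, and some $\w[k]$ with $k\leq P$ lies strictly between $\w[i-1]$ and $\w[j-1]$. So $\w[k+1]$ lies strictly between $\w[i]$ and $\w[j]$, which forces $k=P$. At most one pair has $\w[P+1]$ between its members.
\qed
\end{proof}

\begin{proposition}
\label{FewChains}
Let $\nu$ be either of the functions $L+1$ and $\kappa$. At most $30K\log_2K$ chains contain a pair with $N<\nu\leq2N$.
\end{proposition}
\begin{proof}
Consider such a chain. If its last pair has $\nu>3N$, then by Lemma \ref{Steps} it contains a pair for each value of $\nu$ in $(2N,3N]$. These $N$ pairs have $\kappa\leq 3N$. In total there are fewer than $\sigma(3N)\leq2KN$ pairs with $\kappa\leq3N$. So there are at most $2K$ chains of this kind.

With at most one exception, the other chains end in the set $\mathcal T$ of pairs $(i,j)$ with
$$\w_{i-1}\neq\w_{j-1},\qquad L\geq N,\qquad \kappa\leq3N .$$
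It remains to bound $\abs{\mathcal T}$. We begin with two observations.

First, a word of length $6N$ is a prefix of a member of at most three pairs of $\mathcal T$. Indeed, by Lemma \ref{Intervals} the shifts with this prefix lie in at most two consecutive intervals on which $\Pi_{3N}$ is constant. These intervals have at most three boundaries, and every pair of $\mathcal T$ is a boundary.

Second, for $\abs x\leq N+1$ let $m(x)$ be the number of padded factors of length $N+1$ that end with $x$. Lemma \ref{Spacing} with $t=N/4$ gives
\begin{equation}
\label{Weight}
m(x)\leq 8K\qquad\text{whenever }\per(x)>N/4 .
\end{equation}

Take $(i,j)\in\mathcal T$ and an integer $k$ with $N/2\leq k\leq N$. Let $x$ be the common prefix of length $k$ of $\w[i]$ and $\w[j]$. We choose $e\in\{i,j\}$ as follows.

\textbf{Case a:} $\per(x)\leq N/4$. Choose $e$ with $\per(\w_{e-1}x)>N/4$. This is possible by Lemma \ref{Extension}.

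\textbf{Case b:} $\per(x)>N/4$. Choose $e$ with $m(\w_{e-1}x)\leq m(x)/2$. This is possible because $m(\w_{i-1}x)+m(\w_{j-1}x)\leq m(x)$.

In both cases we charge one unit to $(Z,k)$, where $Z$ is the padded factor
$$Z=\w[e+k-N-1,\ e+k+6N-1].$$
The total charge is at least $\abs{\mathcal T}N/2$. Since $(Z,k)$ determines $\w[e,e+6N-1]$, it receives at most three units.

Now fix $Z$, and let $x^{(k)}$ be the suffix of length $k$ of the first $N+1$ letters of $Z$. If $(Z,k)$ is charged, then $x=x^{(k)}$ and $\w_{e-1}x=x^{(k+1)}$. The number $\per(x^{(k)})$ is non-decreasing in $k$, so at most one $k$ is charged in Case a. The positive integer $m(x^{(k)})$ is non-increasing in $k$, and it is at least halved at each $k$ charged in Case b. By (\ref{Weight}) there are at most $\log_2(8K)$ such $k$.

There are at most $2\rho(7N+1)\leq2KN$ words $Z$. Therefore
$$\abs{\mathcal T}N/2\leq 3\cdot2KN\,\bigl(1+\log_2(8K)\bigr).$$
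As $K>8$, this gives $\abs{\mathcal T}\leq28K\log_2K$. Finally $2K+1\leq K\log_2K$.
\qed
\end{proof}

\section{Type 1 Pairs in a Chain}
\label{SecTypeOne}

A chain passes through each value of $L$ at most once, but it can stay at one value of $\kappa$ for a long time. This is what makes $\tau$ jump. We show here that most of this time is spent at very few values.

\begin{definition}
A pair is \textit{flat} if it is the successor of a pair with the same value of $\kappa$. The \textit{lag} of a flat pair is $d=L-\kappa$.
\end{definition}

By Lemma \ref{Steps}, the lags of the flat pairs in a chain are strictly increasing.

\begin{lemma}
\label{Flat}
Let $(i,j)$ be flat, with $\kappa(i,j)=q$. Let $w$ be the longest common prefix of $\w[i]$ and $\w[j]$.
\begin{itemize}
\item[(a)] The subpermutations $\pi[i,i+q]$ and $\pi[j,j+q]$ are a complementary pair of type 1.
\item[(b)] For $e\in\{i,j\}$ and $0<k<q$, the shift $\w[e+k]$ does not lie between $\w[e]$ and $\w[e+q]$.
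\item[(c)] We have $\abs w\geq q$, so that $d\geq0$, and $w$ has period $q$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\w_i=\w_j$, $\Pi_{q-1}(i)=\Pi_{q-1}(j)$ and $\Pi_{q-1}(i+1)=\Pi_{q-1}(j+1)$. Hence $\abs w\geq q$, and the two subpermutations agree in every comparison except possibly that of the first entry with the last. They differ there, because $\Pi_q(i)\neq\Pi_q(j)$. This is (a). An entry between the first and the last would decide this comparison by transitivity, which gives (b). If $w$ did not have period $q$, the comparison would be decided inside $w$, which gives (c).
\qed
\end{proof}

\begin{proposition}
\label{FewJumps}
Suppose that $\rho(n)\leq K_0n$ for all $n\geq1$, and let $\lambda$ be an integer with $0\leq\lambda\leq N$. In any chain, the flat pairs with $N<\kappa\leq2N$ and lag at least $\lambda$ take
$$O\Bigl(K_0\log\frac{4N}{\lambda+1}\Bigr)$$
different values of $\kappa$. The implied constant is absolute.
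\end{proposition}
\begin{proof}
Let the two shifts in the last pair of the chain be $Wy$ and $Wy'$, where $W$ is their longest common prefix. Write $W_m$ for the suffix of $W$ of length $m$. Each pair of the chain consists of the shifts $W_Ly$ and $W_Ly'$.

For each value $q$ to be counted, take the last pair $(i,j)$ of the chain with $\kappa=q$. It is flat. Let $d\geq\lambda$ be its lag, and put $w=W_{q+d}$. Different values $q$ have different lags $d$. We discard the largest value $q$, so that every remaining pair has a successor, with $\kappa=q+1$.

By Lemma \ref{Flat}(c), $w$ begins and ends with $W_d$. Let $c=\w_{i-1}=\w_{j-1}$ be the letter before $w$, and let $c'=w_{q-1}$, so that $c'W_d=W_{d+1}$. We claim that
\begin{equation}
\label{Break}
c\neq c'\qquad\text{and}\qquad d<2N .
\end{equation}
If $c=c'$, then for $e\in\{i,j\}$ the shifts $\w[e-1],\w[e-1+q]$ are ordered as $\w[e],\w[e+q]$ are. By Lemma \ref{Flat}(a) the successor would then have $\kappa\leq q$, which is false. Next, a later flat pair has $\kappa=q'$ with $q<q'\leq2N$, so $cw$ has period $q'$. If $d\geq2N$, then $w$ has period $\gcd(q,q')$ by Fine and Wilf, and $c=w_{q'-1}=w_{q-1}=c'$. This proves (\ref{Break}).

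It now suffices to show, for each integer $\mu$ with $1\leq\mu<2N$, that $O(K_0)$ of the remaining pairs have $\mu\leq d<2\mu$. There are three cases.

\textbf{Case 1:} $\per(W_d)>\mu/4$. Let $m$ be the least integer with $m\geq\mu$ and $\per(W_m)>\mu/4$. Consider the padded factor of length $2\mu$ that ends at position $i+d-1$. It ends with $cW_d$, and hence with $W_m$. By (\ref{Break}) its longest common suffix with $W$ has length exactly $d$, so different lags give different factors. The occurrences of $W_m$ are more than $\mu/4$ apart. By Lemma \ref{Spacing} there are at most $24K_0$ such lags.

\textbf{Case 2:} $\per(W_d)\leq\mu/4<\per(W_{d+1})$. This holds for at most one $d$.

\textbf{Case 3:} $\per(W_{d+1})\leq\mu/4$. Let $p=\per(W_\mu)$. By Lemma \ref{Extension}, $W_{d+1}$ has least period $p$. By (\ref{Break}), $cW_d$ does not have period $p$. Note that $p<N<q$.

If $w$ has period $p$, then it is the longest suffix of $W$ with that period. This happens for at most one pair, which we set aside. For the others, let $z$ be the infinite word of period $p$ that begins with $W_d$. Let $\ell$ be the length of the longest common prefix of $w$ and $z$, so that $d\leq\ell<\abs w$. The shifts $\w[i]$ and $\w[j]$ lie on the same side of $z$. Suppose that they lie above it; the other case follows by reversing the inequalities between words.

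By Lemma \ref{Flat}(a), some $e\in\{i,j\}$ has $\w[e]<\w[e+q]$. The shift $\w[e+p]$ follows $z$ for exactly $\ell-p$ letters and then leaves it upwards, so $\w[e]<\w[e+p]$. Lemma \ref{Flat}(b) now gives
$$z<\w[e]<\w[e+q]<\w[e+p].$$
Hence $\w[e+q]$ follows $z$ for at least $\ell-p$ and at most $\ell$ letters. But $\w[e+q]$ is $W_dy$ or $W_dy'$. So it follows $z$ for exactly $d+J$ letters, where $J$ is the number of letters by which $y$ or $y'$, respectively, prolongs the period $p$ of $W_\mu$. There are at most two possible values of $J$, they do not depend on $d$, and
\begin{equation}
\label{RunLength}
d+J\leq\ell\leq d+J+p .
\end{equation}

Fix $J$ and put $\Lambda=\mu+J$. Then $\Lambda\leq\ell\leq3\Lambda$. Let $V=V_0V_1\cdots$ be the factor of length $4\Lambda$ that starts at position $i-1$. It determines $\ell$, and so by (\ref{RunLength}) it confines $d$ to $p+1$ consecutive integers. It also determines the first $p$ letters of $W_d$. These determine $d$ modulo $p$, because the $p$ conjugates of a primitive word of length $p$ are distinct. So each $V$ arises from at most two lags.

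In each such $V$, the word $V_1\cdots V_\Lambda$ has period $p$, while $V_0\neq V_p$. Hence two occurrences of such words start more than $\Lambda-p\geq\Lambda/2$ apart. By Lemma \ref{Spacing} there are at most $20K_0$ words $V$. Case 3 therefore accounts for at most $80K_0+1$ pairs.

The lags lie in $[\lambda,2N)$. Apart from $d=0$, they are covered by $O\bigl(\log\frac{4N}{\lambda+1}\bigr)$ ranges $[\mu,2\mu)$, and the proposition follows.
\qed
\end{proof}

\section{The Shape of the Complexity Functions}
\label{SecMain}

We can now describe both complexity functions, and then derive the consequences for their slopes.

\begin{theorem}
\label{FactorShape}
Let $\w$ be an aperiodic word over a finite alphabet, let $N\geq1$, and put $K=\rho_\w(8N)/N$. For $N<n\leq2N$, the function $\rho_\w(n)-\rho_\w(n-1)$ is a sum of at most $30K\log_2K$ indicator functions of intervals. In particular, $\rho_\w$ has at most $60K\log_2K+1$ affine pieces on $[N,2N]$, each with integer slope.
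\end{theorem}
\begin{proof}
Along a chain, $L+1$ runs once through an interval of integers. Apply (\ref{Differences}) and Proposition \ref{FewChains}.
\qed
\end{proof}

\begin{theorem}
\label{PermShape}
Let $\w$ be an aperiodic word that is binary or uniformly recurrent, and suppose that $\tau_\w(n)=O(n)$. There is a constant $C$ such that, for every large $N$,
$$\tau_\w(n+1)-\tau_\w(n)=a(n)+b(n)\qquad (N<n\leq2N),$$
where $a$ and $b$ have the following properties.
\begin{itemize}
\item[(a)] The function $a$ is a sum of at most $C$ indicator functions of intervals.
\item[(b)] We have $b\geq0$. For each integer $0\leq\lambda\leq N$ there is a set $S$ with
$$\abs S\leq C\log\frac{4N}{\lambda+1}\qquad\text{and}\qquad\sum_{n\notin S}b(n)\leq C\lambda .$$
\end{itemize}
In particular, taking $\lambda=0$, the function $\tau_\w$ has $O(\log N)$ affine pieces on $[N,2N]$.
\end{theorem}
\begin{proof}
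Replace $\w$ by the word given by Lemma \ref{Readable}. Then $\tau(n+1)=\sigma(n)$ for large $n$, and $\rho(n)\leq K_0n$ for some $K_0$ and all $n\geq1$. By (\ref{Differences}), $\tau(n+1)-\tau(n)$ is the number of pairs with $\kappa=n$. Let $b(n)$ count the flat ones and $a(n)$ the others.

By Proposition \ref{FewChains}, the number of chains involved is bounded in terms of $K_0$. In one chain $\kappa$ runs through an interval, and each value is taken by exactly one pair that is not flat. This gives (a).

Let $S$ be the set of values in $(N,2N]$ taken by $\kappa$ on flat pairs of lag at least $\lambda$. Proposition \ref{FewJumps} bounds $\abs S$. Lags in a chain are distinct and non-negative, so each chain has at most $\lambda$ flat pairs of smaller lag. This gives (b).
\qed
\end{proof}

\begin{theorem}
\label{Integer}
Let $\w$ be an aperiodic word over a finite alphabet.
\begin{itemize}
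\item[(a)] Let $\alpha$ and $\beta$ be the lower and upper limits of $\rho_\w(n)/n$, and suppose that $\beta<\infty$. Then
$$\beta-\alpha\geq\frac{\dist(\alpha,\Z)}{C_0\,\beta\log(2\beta)},$$
where $C_0$ is an absolute constant. In particular, a finite limit of $\rho_\w(n)/n$ is an integer.
\item[(b)] If $\w$ is binary or uniformly recurrent, then a finite limit of $\tau_\w(n)/n$ is an integer.
\end{itemize}
\end{theorem}
\begin{proof}
\textbf{(a)} We have $\beta\geq1$, and $K\leq9\beta$ for large $N$. By Theorem \ref{FactorShape}, $\rho$ has at most $M$ affine pieces on $[N,2N]$, where $M=O(\beta\log(2\beta))$ does not depend on $N$. One piece $[m,m']$ has length at least $N/M$. Let $k\in\Z$ be its slope. On $[N,2N]$ we have $\abs{\rho(n)-\alpha n}\leq2N(\beta-\alpha+o(1))$. Hence
$$\abs{k-\alpha}\,(m'-m)\leq4N(\beta-\alpha+o(1)).$$
Letting $N\to\infty$ gives $\dist(\alpha,\Z)\leq4M(\beta-\alpha)$.

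\textbf{(b)} Let $c$ be the limit, and fix $0<\varepsilon<1$. Apply Theorem \ref{PermShape} with $\lambda=\lfloor\varepsilon N\rfloor$. Remove $S$ from $(N,2N]$, and cut wherever $a$ changes. This leaves at most $M=2C+1+C\log(4/\varepsilon)$ intervals. For large $N$, one of them, $(m,m']$, has length at least $N/(2M)$. If $a=k$ on it, then
$$0\leq\tau(m'+1)-\tau(m+1)-k(m'-m)\leq C\varepsilon N .$$
But $\tau(m'+1)-\tau(m+1)=c(m'-m)+o(N)$. Letting $N\to\infty$ gives $\dist(c,\Z)\leq2CM\varepsilon$. The right side tends to $0$ with $\varepsilon$.
\qed
\end{proof}

Theorem \ref{FactorShape} also restricts complexities that grow faster than linearly.

\begin{corollary}
\label{Powers}
Let $1<r<2$ and $c>0$. No infinite word satisfies $\rho(n)=cn^r+o(n^{2-r}/\log n)$.
\end{corollary}
\begin{proof}
Suppose that one does, and put $f(x)=cx^r$. By Theorem \ref{FactorShape}, $\rho$ has $O(N^{r-1}\log N)$ affine pieces on $[N,2N]$. On this range $f''$ has order $N^{r-2}$. So the points where $\dist(f'(x),\Z)\geq1/4$ form $O(N^{r-1})$ intervals, whose total length is at least a constant times $N$. One of these intervals meets one of the affine pieces in an interval of length at least a constant times $N^{2-r}/\log N$. There $\rho$ has an integer slope $k$, and $f'-k$ has constant sign and absolute value at least $1/4$. So $\rho-f$ changes on this interval by at least a constant times $N^{2-r}/\log N$, a contradiction.
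\qed
\end{proof}

\section{Examples}
\label{SecExamples}

The first example shows that Theorem \ref{Integer} identifies the set of limits exactly.

\begin{proposition}
For each integer $c\geq1$ there is a binary word with $\rho(n)=cn+O(1)$ and $\tau(n)=cn+O(1)$.
\end{proposition}
\begin{proof}
Take an exchange $F$ of $c+1$ intervals that satisfies Keane's condition \cite{Keane}, and label the intervals $0,\ldots,c$ from left to right. The coding $x$ of the orbit of a point $\xi$ is uniformly recurrent and has factor complexity $cn+1$. As $F$ is a translation on each interval, $x[t]<x[t']$ exactly when $F^t\xi<F^{t'}\xi$. For $t<t'$ this is decided by $x[t,t'-1]$.

Obtain $\w$ from $x$ by replacing each letter $a$ by the block $11\,0^{c+1-a}\,1\,0^{a+1}$, of length $\ell=c+5$. The blocks increase with $a$, and $11$ occurs only at the start of a block. A factor of $\w$ of large length $n$ therefore determines its position modulo $\ell$ and a factor of $x$ of length $\lfloor n/\ell\rfloor-2$. All combinations occur, so $\rho(n)\geq cn-O(1)$.

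Shifts of $\w$ at positions that differ modulo $\ell$ differ within $\ell+1$ letters. Two other shifts either differ before their current blocks end, or are ordered as the shifts of $x$ at the next blocks. So a subpermutation of length $n$ is determined by its position modulo $\ell$ and a factor of $x$ of length $n/\ell+O(1)$. Hence $\rho(n-1)\leq\tau(n)\leq cn+O(1)$.
\qed
\end{proof}

Next we show that the bound in Theorem \ref{Integer}(a) is optimal up to the logarithm. To see this, take $c$ to be a large half-integer below. The words used have increasing gaps, as in \cite{Gheo}.

\begin{proposition}
For each real $c\geq2$ there is a binary word with $\abs{\rho(n)/n-c}\leq3/c$ for all large $n$.
\end{proposition}
\begin{proof}
Define $\theta\in(1,2)$ by $\theta^c=1+\theta$. Let $\w=10^{g_1}10^{g_2}1\cdots$, where $g_j=\lfloor\theta^{j+j_0}\rfloor$ and $j_0$ is so large that the $g_j$ are strictly increasing. There are $n+1$ factors of length $n$ with at most one letter $1$, and every other factor occurs only once. To count the others, we add up the windows that contain a whole gap and subtract those that contain two consecutive gaps. We then remove the $n-g_1-2$ windows that start before position $0$. For $n\geq g_1+2$ this gives
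$$\rho(n)=g_1+3+\sum_{j\geq1}\Bigl((n-g_j-1)^+-(n-g_j-g_{j+1}-2)^+\Bigr)=\int_0^nG(\log_\theta x)\,dx+O(\log n),$$
where $G(v)$ is the number of integers in $(v-c,v]$. The function $G-c$ has period $1$, mean $0$ and absolute value at most $1$. So it has a primitive bounded by $1$. Substituting $x=\theta^v$ and integrating by parts gives $\abs{\rho(n)-cn}\leq2n\ln\theta+O(\log n)$. Finally $2\ln\theta\leq(2\ln3)/c<3/c$.
\qed
\end{proof}

The function $\tau_T$ has one jump between $N$ and $2N$. In general, the whole geometric series of jumps allowed by Theorem \ref{PermShape} can occur.

\begin{proposition}
Let $\w$ be the fixed point of $1\mapsto101$, $0\mapsto000$ that begins with $1$. Then $\tau(n)=O(n)$, and
$$\tau(q+1)-\tau(q)\geq2\cdot3^{m-1}\qquad\text{for }q=3^k+3^m,\quad 1\leq m<k .$$
\end{proposition}
\begin{proof}
The word is automatic, so $\rho(n)=O(n)$ \cite{Cobham}, and $\tau(n)=O(n)$ by Lemma \ref{Intervals}. It is the limit of the words $B_0=1$, $B_{k+1}=B_k0^{3^k}B_k$. For $3^{m-1}<d\leq3^m$ let $u=0^dB_m0^{3^k-d}$, which has length $q$. The word $B_k$ ends with $0^dB_m$. It is followed in one place by $0^{3^{k+1}}$ and in another by $0^{3^k}B_k$. So $\w$ has shifts $uy$ and $uy'$ with
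$$y=0^{d+1}\cdots,\qquad y'=0^dB_m0^{3^m}1\cdots,\qquad y<u^\infty<y' .$$

A proper suffix $s$ of $u$ either has no $1$, and then $s^\infty<y$, or begins with fewer than $d$ zeros followed by $1$, and then $s^\infty>y'$. By Lemma \ref{Intervals}(a), the two occurrences of $u$ have the same subpermutation of length $q$. Their subpermutations of length $q+1$ differ. Different values of $d$ give different subpermutations of length $q$, and there are $2\cdot3^{m-1}$ values.
\qed
\end{proof}

Finally, it matters that the permutation comes from a word. The following is a variant of a construction in \cite{FlaFrid}.

\begin{example}
Let $\theta\geq1$, and order $\N$ by the real numbers $r_{2k}=k$ and $r_{2k+1}=k+\lfloor\theta k\rfloor+1/2$. Consider a window of length $n$ that starts at $2k$ or $2k+1$, with $k\geq1$. Its first comparison gives the parity of the starting point. If $\theta k>n/2+2$, then all terms of odd index exceed all terms of even index, which gives two subpermutations. If $\theta k<n/2-2$, then the number of terms of even index below $r_{2k+1}$ determines $k$. So this permutation has complexity $n/\theta+O(1)$, and every slope in $(0,1]$ occurs.
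\end{example}

\section{Conclusion}

Theorems \ref{FactorShape} and \ref{PermShape} give necessary conditions for a function to be a complexity function. They do not characterize these functions, since they leave open which positions of the breakpoints can occur together. Describing those positions is the natural next problem.

Three narrower questions remain. Can the logarithm in Theorem \ref{Integer}(a) be removed? Does Theorem \ref{Integer}(b) hold for words over three or more letters that are not uniformly recurrent? For those words Lemma \ref{Readable} is not available. And can a recurrent infinite permutation, not generated by any word, have complexity asymptotic to $cn$ with $c$ not an integer?

\end{document}
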